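\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,bm,enumitem,hyperref}
\setlist[enumerate]{label=\upshape\alph*)}

\numberwithin{equation}{subsection}
\newtheorem{MainTheorem}{Theorem}
\renewcommand\theMainTheorem{\Alph{MainTheorem}}
\newtheorem*{Conjecture}{Conjecture}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathscr R}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cS{\mathcal S}
\newcommand\blam{{\bm\lambda}}
\newcommand\bkap{{\bm\kappa}}
\newcommand\bi{\mathbf i}
\newcommand\s{\mathsf s}
\renewcommand\t{\mathsf t}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\Shape{Shape}
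\DeclareMathOperator\soc{soc}
\DeclareMathOperator\ad{ad}

\title{Triangular bases and composition factors of graded Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper disproves Mathas's conjecture that the cells of the
distinguished homogeneous basis of a graded Specht module afford
irreducible representations. We show that no basis that is triangular
with respect to dominance can repair the conjecture. Over any field, and
apart from the linear quiver in levels one and two, all but an
exponentially small proportion of the Specht modules have a reducible cell
in every such basis. If the quantum characteristic is not two then some
cell has at least $\exp(\delta\sqrt n)$ composition factors, for a
constant $\delta>0$. We also give explicit counterexamples for the Hecke
algebras of the symmetric groups in every finite quantum characteristic.
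\end{abstract}

\maketitle

\section{Introduction}

The \textit{cyclotomic KLR algebras} $\R^\Lambda_n$ of type~$A$
\cite{KL,Rouquier} are graded versions of the cyclotomic Hecke algebras
\cite{BK:blocks}, a family that contains the group algebras of the
symmetric groups. They depend on a field~$F$, a quantum characteristic
$e\in\{2,3,\dots,\infty\}$ and a multicharge $\bkap\in\Z^\ell$. Each
$\ell$-partition $\blam$ of~$n$ has a \textit{graded Specht module}
$S^\blam$, with a homogeneous basis $\{\psi_\t\}$ indexed by the standard
$\blam$-tableaux \cite{BKW,HM:cellular}. In characteristic zero the
composition multiplicities of $S^\blam$ are coefficients of canonical
basis vectors \cite{Ariki,BK:decomp}. This determines the characters of
the simple modules, but only as alternating sums, and it does not give
bases for them. Tableau bases of simple modules are known in special
cases, such as level two for the linear quiver \cite{BS} and partitions
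with two columns \cite{DELS}.

Following Kazhdan and Lusztig \cite{KazhLusz}, one can try to construct
the simple modules from \textit{cells}. Given a basis $\{b_\t\}$ of
$S^\blam$, let $\succeq$ be the preorder generated by the relations
$\t\succeq\s$ whenever $b_\s$ appears in $hb_\t$ for some
$h\in\R^\Lambda_n$. Its equivalence classes are the \textbf{cells}, and
each cell~$T$ is the basis of a subquotient $C_T$ of~$S^\blam$, its
\textbf{cell module}. All of the cell modules are irreducible exactly when
$S^\blam$ has a composition series whose terms are spanned by basis
vectors.

Hu and Mathas \cite[\S6]{HM:seminormal} used a semisimple deformation to
define a distinguished homogeneous basis $\{B_\t\}$ of $S^\blam$ that does
not depend on choices of reduced expressions. Mathas proposed that this
basis constructs the simple modules, and so gives their graded characters
as sums over tableaux.

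\begin{Conjecture}[{Mathas \cite[\S4.4]{Mathas}}]
If $F$ has characteristic zero then every cell module of the basis
$\{B_\t\}$ of $S^\blam$ is irreducible.
\end{Conjecture}

Mathas notes that the conjecture can be verified in level two when $e>n$,
using the work of Brundan and Stroppel \cite{BS}. We are not aware of any
later progress.

Call a basis $\{b_\t\}$ of $S^\blam$ \textbf{triangular} if
\[
   b_\t\in F^\times\psi_\t+\sum_{\s\vartriangleright\t}F\psi_\s
   \qquad\text{for all standard $\blam$-tableaux $\t$},
\]
where $\vartriangleright$ is the dominance order. The basis need not be
homogeneous. The basis $\{B_\t\}$ is triangular, because it is obtained by
adding multiples of more dominant vectors to the deformed $\psi$-basis,
specialising, and taking homogeneous components
\cite[\S4.3]{Mathas}. Triangularity is the only property of $\{B_\t\}$
that we use. Our first result shows that the conjecture is false.

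\begin{MainTheorem}\label{MT:examples}
Over any field, every triangular basis of $S^\blam$ has a reducible cell
module in each of the following cases:
\begin{enumerate}
 \item $e>2$, $\bkap=(0,0,1)$ and $\blam=(1|2|1)$;
 \item $2<e<\infty$, $\ell=1$ and $\blam=(e+1,3,1^{e-2})$;
 \item $e=2$, $\ell=1$ and $\blam=(6,5,4,3,3,2,1)$.
\end{enumerate}
\end{MainTheorem}

The obstruction is easy to see in case~(a). Let $v$ be the standard
generator of~$S^\blam$. The basis vectors $u=\psi_2\psi_1v$ and
$u'=\psi_2\psi_3v$ have the same weight and degree, and each of them
generates $S^\blam$, whereas $u-u'$ generates a proper submodule. Their
tableaux are incomparable, so a triangular change of basis cannot replace
either vector with $u-u'$.

Our main result is that this behaviour is typical. Fix $e$ and $\bkap$.
We say that a property holds for \textbf{almost all} $\blam$ if there is a
constant $\delta>0$ such that, for large~$n$, the proportion of the
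$\ell$-partitions of~$n$ for which it fails is at most
$\exp(-\delta\sqrt n)$.

\begin{MainTheorem}\label{MT:typical}
Suppose that $e<\infty$ or $\ell\ge3$. For almost all $\blam$, every
triangular basis of $S^\blam$, over any field, has a reducible cell
module.
\end{MainTheorem}

So the conjecture fails for every choice of $e$ and $\bkap$ except for the
linear quiver in levels one and two, which is the setting of Mathas's
verification. When $e\ne2$ we can also measure the failure.

\begin{MainTheorem}\label{MT:length}
Suppose that $2<e<\infty$, or that $e=\infty$ and $\ell\ge3$. There is a
constant $\delta>0$ such that, for almost all $\blam$, every triangular
basis of $S^\blam$, over any field, has a cell module with at least
$\exp(\delta\sqrt n)$ composition factors.
\end{MainTheorem}

In particular, both theorems apply to the symmetric groups in odd
characteristic. We do not know whether Theorem~\ref{MT:length} holds when
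$e=2$.

The proofs do not need any decomposition numbers. In
Section~\ref{S:Specht} we use the seminormal deformation of Evseev and
Mathas \cite{EM} to show that $S^\blam$ has subquotients in which only a
few consecutive entries of a tableau can move. Section~\ref{S:Cells} uses
these subquotients to prove two rules that force tableaux into the same
cell. One is an analogue of the dual Knuth relations for Kazhdan--Lusztig
cells, and the other comes from the Serre relations. In
Section~\ref{S:Reducible} we apply these rules until a cell has a weight
that the crystal graph forbids for a simple module. This gives
combinatorial criteria for reducibility, which Section~\ref{S:Typical}
verifies for almost all~$\blam$.

\section{Graded Specht modules}\label{S:Specht}

\subsection{KLR algebras}
This section fixes our notation and records a consequence of the Serre
relations.

Let $I=\Z/e\Z$, or $I=\Z$ if $e=\infty$. Two residues $i,j\in I$ are
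\textbf{linked} if $j=i\pm1$. Throughout, we set
\[
   d=1\ \text{ if }e>2\qquad\text{and}\qquad d=2\ \text{ if }e=2.
\]
Let $Q_{ii}=0$, and let $Q_{ij}=1$ if $i$ and $j$ are distinct and not
linked. If $j=i+1$, let $Q_{ij}(u,v)=Q_{ji}(v,u)=-(u-v)^d$. Let
$\sigma_r=(r,r+1)$ and let $L$ be the length function on the symmetric
group.

The \textbf{KLR algebra} $\R_n$ is the $F$-algebra generated by orthogonal
idempotents $1_\bi$, for $\bi\in I^n$, and elements $y_1,\dots,y_n$ and
$\psi_1,\dots,\psi_{n-1}$. The $y_r$ commute with each other and with the
idempotents, $\psi_r1_\bi=1_{\sigma_r\bi}\psi_r$, and $\psi_r$ commutes
with $y_k$ for $k\ne r,r+1$ and with $\psi_k$ for $|k-r|>1$. The remaining
relations are
\begin{align*}
 (\psi_ry_{r+1}-y_r\psi_r)1_\bi
   &=\delta_{i_ri_{r+1}}1_\bi=(y_{r+1}\psi_r-\psi_ry_r)1_\bi,\\
 \psi_r^21_\bi&=Q_{i_ri_{r+1}}(y_r,y_{r+1})1_\bi,\\
 (\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_\bi
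   &=\delta_{i_ri_{r+2}}
     \frac{Q_{i_ri_{r+1}}(y_r,y_{r+1})-Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})}
          {y_r-y_{r+2}}1_\bi.
\end{align*}
The multicharge determines the dominant weight
$\Lambda=\sum_l\Lambda_{\kappa_l}$, and $\R^\Lambda_n$ is the quotient of
$\R_n$ by the relations $y_1^{(\Lambda,\alpha_{i_1})}1_\bi=0$. The $y_r$
are nilpotent in $\R^\Lambda_n$.

All modules are finite dimensional left modules. We ignore the grading,
which affects neither irreducibility nor composition length. A
\textbf{weight} of a module $M$ is a word $\bi$ such that $1_\bi M\ne0$.
We write $i^a$ for the word $i\dots i$ of length~$a$.

\begin{Lemma}\label{L:Serre}
Suppose that $i$ and $j$ are linked and that $M$ is an $\R_n$-module.
\begin{enumerate}
 \item For fixed words $\mathbf u$ and $\mathbf v$, the function
 $k\mapsto\dim 1_{\mathbf u\,i^{a-k}j^pi^k\,\mathbf v}M$ on
 $\{0,\dots,a\}$ is given by a polynomial of degree at most $dp$.
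 \item If $a\ge dp$ and $M$ has a weight ending in $i^aj^p$ then $M$ has a
 weight ending in $i^{a-dp}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider $\bi\mapsto\dim1_\bi M$ as a linear form on the free algebra
on~$I$. By the categorified Serre relations \cite{KL,Rouquier}, it
vanishes on the two-sided ideal generated by $(\ad i)^{d+1}(j)$. By the
Leibniz rule this ideal contains $(\ad i)^{dp+1}(j^p)$. So the finite
differences of order $dp+1$ of the function in~(a) vanish, which
proves~(a). In~(b), the polynomial is nonzero at $k=0$, so it cannot vanish
at all of the $dp+1$ points $a-dp,\dots,a$.
\end{proof}

\subsection{Crystals}
This section collects the facts that we need about simple modules.

For an $\R^\Lambda_n$-module $M$, let $E_iM$ be the sum of the spaces
$1_\bi M$ with $i_n=i$, which is an $\R^\Lambda_{n-1}$-module. If $D$ is
irreducible, let $\tilde e_iD=\soc E_iD$ and let $\eps_i(D)$ be the
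largest $k$ such that $D$ has a weight ending in~$i^k$. The next result
goes back to Grojnowski \cite{Grojnowski}. In our setting, see
\cite{LV} and \cite[Theorem~D]{EM} for~(a), and \cite[\S3.2]{KL} for~(b).

\begin{Theorem}\label{T:crystal}
\leavevmode
\begin{enumerate}
 \item The irreducible $\R^\Lambda_n$-modules, for $n\ge0$, with the maps
 $\tilde e_i$ and $\eps_i$, form the highest weight crystal $B(\Lambda)$.
 \item If $D$ is irreducible and $k=\eps_i(D)$ then $E_i^kD$ has $k!$
 composition factors, all isomorphic to $\tilde e_i^kD$.
\end{enumerate}
\end{Theorem}

Fix an ordered pair $(j,i)$ of linked residues. The \textbf{string} of an
irreducible module $D$ is the sequence
\[
  c_1=\eps_j(D),\qquad c_2=\eps_i(\tilde e_j^{c_1}D),\qquad
  c_3=\eps_j(\tilde e_i^{c_2}\tilde e_j^{c_1}D),\qquad\dots.
\]
By Theorem~\ref{T:crystal}(b), this is the lexicographically largest
sequence such that $D$ has a weight ending in
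$\dots j^{c_3}i^{c_2}j^{c_1}$.

\begin{Proposition}[Nakashima--Zelevinsky, Nakashima]\label{P:string}
Let $D$ be an irreducible $\R^\Lambda_n$-module with string $(c_k)$.
\begin{enumerate}
 \item If $e>2$ then $\eps_i(D)=\max\{c_2-c_1,c_3\}$.
 \item If $e=2$ then $(k-1)c_{k+1}\le kc_k$ for all $k\ge1$, and
 \[\eps_i(D)=\max_{k\ge1}\{kc_{k+1}-(k+1)c_k\}.\]
\end{enumerate}
\end{Proposition}

\begin{proof}
When restricted to the colours $i$ and $j$, the crystal $B(\Lambda)$ is a
disjoint union of highest weight crystals of type $A_2$ if $e>2$, and of
type $A_1^{(1)}$ if $e=2$. Each of these embeds into the corresponding
$B(\infty)$ compatibly with $\tilde e_i$ and $\tilde e_j$. After applying
Kashiwara's involution, the string gives the coordinates of the Kashiwara
embedding and $\eps_i$ becomes $\eps_i^*$. The inequalities are now
\cite[Theorem~4.1]{NZ}, and the formulas for $\eps_i^*$ are those of
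\cite[\S5]{Nakashima}.
\end{proof}

\subsection{Specht modules}
This section shows that the dominance filtration of $S^\blam$ is stable
under suitable generators of $\R_n$.

We identify an $\ell$-partition $\blam$ with its set of \textbf{nodes}
$(l,r,c)$, where $1\le c\le\lambda^{(l)}_r$. This node has
\textbf{content} $\kappa_l+c-r$, and its \textbf{residue} is the image of
the content in~$I$. A node of residue $i$ is an $i$-node. Two nodes are
\textbf{adjacent} if they are in the same component and share an edge, in
which case their residues are linked. Nodes are ordered lexicographically,
and the word \textbf{between} always means strictly between in this order.

Let $\Std(\blam)$ be the set of standard $\blam$-tableaux. For
$\t\in\Std(\blam)$, let $\bi^\t$ be its residue sequence and let
$\t_{\downarrow r}$ be the subtableau with entries $1,\dots,r$. Write
$\s\trianglerighteq\t$ if $\Shape(\s_{\downarrow r})$ dominates
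$\Shape(\t_{\downarrow r})$ for all~$r$. The most dominant tableau
$\t^\blam$ fills the nodes in increasing order. Define $w_\t$ by
$\t=w_\t\t^\blam$. If $\s\vartriangleright\t$ then $L(w_\s)<L(w_\t)$; see
\cite[\S3]{BKW}.

The Specht module $S^\blam$ has a basis
$\{\psi_\t\mid\t\in\Std(\blam)\}$, with $\psi_\t$ of weight $\bi^\t$. Here
$\psi_\t=\psi_{w_\t}\psi_{\t^\blam}$, where $\psi_w$ is the product of the
$\psi_r$ along a fixed reduced expression for~$w$. Changing the reduced
expression changes $\psi_\t$ by a linear combination of the $\psi_\s$ with
$\s\vartriangleright\t$; see \cite[\S4]{BKW} or \cite[\S4]{EM}.

\begin{Theorem}[{Evseev--Mathas \cite[\S\S3--4]{EM}}]\label{T:deform}
There is a deformation of $\R^\Lambda_n$ over $\Z[x]$, with the same
generators, and a module $\mathsf S^\blam$ for it with $\Z[x]$-basis
$\{\psi_\t\}$, that specialises to $S^\blam$ at $x=0$. The module
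$\Q(x)\otimes\mathsf S^\blam$ has a basis $\{f_\t\}$ of simultaneous
eigenvectors for the $y_r$ and the $1_\bi$ such that
\[
  \psi_\t\in f_\t+\sum_{\s\vartriangleright\t}\Q(x)f_\s
  \qquad\text{and}\qquad
  \psi_rf_\t\in\Q(x)f_\t+\Q(x)f_{\sigma_r\t},
\]
where $f_{\sigma_r\t}=0$ if $\sigma_r\t$ is not standard.
\end{Theorem}

An \textbf{upper set} is a subset $U$ of $\Std(\blam)$ such that $\s\in U$
whenever $\s\trianglerighteq\t\in U$. Let $S_U$ be the span of
$\{\psi_\t\mid\t\in U\}$ in $S^\blam$.

\begin{Lemma}\label{L:stable}
Let $U$ be an upper set. Then $S_U$ is stable under all of the $y_k$ and
$1_\bi$. It is stable under $\psi_r$ if
$\sigma_rU\cap\Std(\blam)\subseteq U$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{T:deform}, the $\Z[x]$-span of $\{\psi_\t\mid\t\in U\}$ is
the intersection of $\mathsf S^\blam$ with the $\Q(x)$-span of
$\{f_\t\mid\t\in U\}$. Both of these are stable under the given
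generators. Now specialise.
\end{proof}

\section{Cells of triangular bases}\label{S:Cells}

In this chapter and the next we fix a triangular basis $\{b_\t\}$ of
$S^\blam$, and write $\s\sim\t$ if $\s$ and $\t$ are in the same cell.

\subsection{Windows}
This section introduces the subquotients in which we do our calculations.
Triangularity has two immediate consequences. First,
$\{b_\t\mid\t\in U\}$ is a basis of $S_U$, for every upper set~$U$.
Secondly,
\begin{equation}\label{E:weights}
   1_\bi b_\t\in\delta_{\bi,\bi^\t}b_\t
      +\sum_{\s\vartriangleright\t}Fb_\s.
\end{equation}
So, in a subquotient spanned by basis vectors, the rank of $1_\bi$ is the
number of these vectors $b_\t$ with $\bi^\t=\bi$. In particular, the
weights of $C_T$ are the words $\bi^\t$ for $\t\in T$.

\begin{Definition}
Let $\t\in\Std(\blam)$ and $J=\{m+1,\dots,m+k\}\subseteq\{1,\dots,n\}$.
The \textbf{window} of $\t$ on $J$ is the set $W$ of standard tableaux in
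which each number outside $J$ is in the same node as it is in~$\t$. The
nodes of the window are those that contain the numbers in~$J$.
\end{Definition}

Let $U$ be the set of $\s\in\Std(\blam)$ such that
$\Shape(\s_{\downarrow r})\trianglerighteq\Shape(\t_{\downarrow r})$
whenever $r\le m$ or $r\ge m+k$. Then $U$ and $U\setminus W$ are upper
sets, and both satisfy the condition of Lemma~\ref{L:stable} for
$m<r<m+k$. Hence,
\[
    X_W=S_U/S_{U\setminus W}
\]
is an $\R_k$-module, where $y_r$ and $\psi_r$ act as $y_{m+r}$ and
$\psi_{m+r}$. It has basis $\{b_\s\mid\s\in W\}$, and its structure
constants are among those of $S^\blam$. Therefore, if $b_\s$ appears in an
element of $\R_kb_{\s'}\subseteq X_W$ then $\s'\succeq\s$. For the same
reason, if $T$ is a cell then $X_W$ has a subquotient $X_{W,T}$ with basis
$\{b_\s\mid\s\in W\cap T\}$.

The most dominant tableau $\t_W$ in $W$ fills the nodes of the window in
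increasing order. Let $v$ be the image of $\psi_{\t_W}$ in $X_W$. By
Lemma~\ref{L:stable}, $v$ is an eigenvector for the nilpotent elements
$y_r$, so
\begin{equation}\label{E:yv}
   y_rv=0,\qquad\text{for }1\le r\le k.
\end{equation}
If $w$ is a permutation of $J$ and $\s=w\t_W$ is standard then
$L(w_\s)=L(w)+L(w_{\t_W})$. So, for any choices of reduced expressions,
the vectors $\psi_wv$ for these permutations form a basis of $X_W$ that is
triangular with respect to $\{b_\s\mid\s\in W\}$.

\begin{Lemma}\label{L:two}
Suppose that $\t$ and $\s=\sigma_r\t$ are standard and that
$\t\vartriangleright\s$. Then $\t\succeq\s$. If $r$ and $r+1$ have the
same residue in $\t$ then $\s\sim\t$.
\end{Lemma}

\begin{proof}
Take $W=\{\t,\s\}$. Then $X_W$ has basis $\{v,\psi_1v\}$ and
$b_\t\in F^\times v$, so $b_\s$ appears in $\psi_1b_\t$. If the residues
are equal then $y_2\psi_1v=v$, so $y_2b_\s$ is a nonzero multiple
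of~$b_\t$.
\end{proof}

Nodes with the same residue are never adjacent. Consequently,
\textit{permuting a run of consecutive entries of the same residue gives
a standard tableau in the same cell}. We use this fact without further
mention.

\begin{Lemma}[Interpolation]\label{L:interpolation}
Let $W$ be a window with $a$ nodes of residue $i$ and $p$ nodes of
residue~$j$, and no others, where $i$ and $j$ are linked. For
$0\le k\le a$, let $W_k$ be the set of tableaux in $W$ in which the entries
of the window have residue sequence $i^{a-k}j^pi^k$. If a cell $T$
contains $W_k$ for $dp+1$ values of~$k$ then it contains $W_k$ for
all~$k$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{L:Serre}(a) to $X_W$ and $X_{W,T}$. By
\eqref{E:weights}, the number $|W_k|-|W_k\cap T|$ is a polynomial in $k$ of
degree at most $dp$. It has $dp+1$ roots, so it is zero.
\end{proof}

Note that the values of $k$ for which $W_k$ is empty count towards the
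hypothesis.

\subsection{Knuth relations}
A dual Knuth move interchanges $r$ and $r+1$ when $r+2$ lies between them.
This section proves a version of this rule for linked residues.

\begin{Proposition}\label{P:Knuth}
Let $i$ and $j$ be linked. Suppose that the entries $r,r+1,\dots,r+d+1$ of
$\t\in\Std(\blam)$ are in the nodes $A,B,B_1,\dots,B_d$, respectively,
where $A$ is an $i$-node and the others are $j$-nodes. If $\s=\sigma_r\t$
is standard and $B_1,\dots,B_d$ lie between $A$ and $B$ then $\s\sim\t$.
\end{Proposition}

\begin{proof}
We can assume that $B_1<\dots<B_d$. We work in $X_W$, where $W$ is the
window of $\t$ on $\{r,\dots,r+d+1\}$. Set
$u=\psi_2\psi_3\dots\psi_{d+1}v$.

\medskip\noindent\textbf{Case 1.} $A<B$: Here $\t\succeq\s$ by
Lemma~\ref{L:two}, the vector $v$ has weight $ij^{d+1}$, and
$\t_W\sim\t$. By triangularity, there is a scalar $c\ne0$ such that
\[
   1_{jij^d}\,b_\s=\psi_1(cu+u'),
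\]
where $u'$ is a linear combination of products of fewer than $d$ of the
generators $\psi_2,\dots,\psi_{d+1}$, applied to~$v$. The relations and
\eqref{E:yv} give $y_1u=y_1u'=0$, $y_2^du'=0$ and $y_2^du=\pm v$.
Therefore,
\[
   \psi_11_{jij^d}\,b_\s=\pm(y_1-y_2)^d(cu+u')=\pm cv.
\]
Hence, $\s\succeq\t_W\sim\t$.

\medskip\noindent\textbf{Case 2.} $B<A$: Here $\s\succeq\t$ by
Lemma~\ref{L:two}, the vector $v$ has weight $j^{d+1}i$, and $b_\s$ appears
in~$u$. No other tableau in $W$ with the same residue sequence as $\t$
dominates~$\t$, so $1_{ij^{d+1}}b_\t$ is a nonzero multiple of $\psi_1u$.
It is therefore enough to show that $u\in\R_{d+2}\psi_1u$.

The vector $u$ has weight $jij^d$. It is killed by $\psi_2$ and by all of
the $y_k$, by \eqref{E:yv}, because it is obtained from $v$ by crossing
distinct residues. If $d=1$ then the braid relation gives
$\psi_1\psi_2\psi_1u=\pm u$, as required.

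Suppose that $d=2$. The vector $\psi_3v$ has weight $jjij$, and it is
killed by $\psi_3$ and by all of the $y_k$. Since the error term in the
braid relation is linear in the $y_k$,
\[
   \psi_2\psi_3u=\psi_2\psi_3\psi_2(\psi_3v)
                =\psi_3\psi_2\psi_3(\psi_3v)=0.
\]
Now $\psi_3u$ has weight $jijj$, it is killed by $y_1$ and $y_2$, and
$y_3\psi_3u=-u$. So
\[
  \psi_1\psi_2\psi_3(\psi_1u)
    =(\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2)\psi_3u
    =(y_1-2y_2+y_3)\psi_3u=-u,
\]
which completes the proof.
\end{proof}

\section{Reducible cells}\label{S:Reducible}

This chapter gives combinatorial conditions on $\blam$ that force a cell
module to be reducible, and proves Theorem~\ref{MT:examples}.

Fix an ordered pair $(j,i)$ of linked residues. Set $\blam[0]=\blam$, and
obtain $\blam[k]$ from $\blam[k-1]$ by deleting all of its removable
$j$-nodes if $k$ is odd, and all of its removable $i$-nodes if $k$ is
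even. The \textbf{peeling sequence} of $\blam$ is the sequence of integers
$a_k=|\blam[k-1]|-|\blam[k]|$, for $k\ge1$. Set
\[
   \cB=\blam\setminus\blam[1]\qquad\text{and}\qquad
   \cA=\blam[1]\setminus\blam[2].
\]
So $\cB$ consists of $a_1$ nodes of residue~$j$, and $\cA$ consists of
$a_2$ nodes of residue~$i$.

\subsection{Quantum characteristic greater than two}
In this section we assume that $e>2$, so that $d=1$. The first lemma
restricts the weights of the composition factors of~$S^\blam$.

\begin{Lemma}\label{L:rigid}
Suppose that $a_2\ge a_1+a_3$. Let $D$ be a composition factor of $S^\blam$
that has a weight ending in $i^{a_2}j^p$. Then $\eps_j(D)=p$, and
$E_i^{a_2}E_j^pD$ has composition length $a_2!\,p!$.
\end{Lemma}

\begin{proof}
Let $(c_k)$ be the string of $D$, so that $c_1\ge p$. Some standard
$\blam$-tableau has a residue sequence that ends in
$j^{c_3}i^{c_2}j^{c_1}$. Its last $c_1$ nodes belong to~$\cB$, and the
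$c_2$ nodes before these belong to~$\cA$. Each of the $c_3$ nodes before
those either belongs to $\cB$ or is a removable node of $\blam[2]$. So
$c_2\le a_2$ and $c_1+c_3\le a_1+a_3\le a_2$. By Lemma~\ref{L:Serre}(b)
and Proposition~\ref{P:string}(a),
\[
   a_2-p\le\eps_i(D)=\max\{c_2-c_1,c_3\}\le a_2-c_1.
\]
Hence $c_1=p$, and then $c_2=a_2$. The length is now given by
Theorem~\ref{T:crystal}(b).
\end{proof}

In contrast, a cell can have weights ending in $i^{a_2}j^p$ for many
values of~$p$.

\begin{Lemma}\label{L:move}
Suppose that a run of consecutive entries of $\t\in\Std(\blam)$ fills a set
$\cA'$ of $i$-nodes and then a set $\cB'$ of $j$-nodes. Let $B\in\cB'$ be
adjacent to no node of~$\cA'$, and suppose that there is a node of $\cB'$
between $B$ and each node of~$\cA'$. Then refilling these nodes in the
order $B$, $\cA'$, $\cB'\setminus\{B\}$ gives a standard tableau in the
same cell as~$\t$.
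\end{Lemma}

\begin{proof}
We can assume that $\cA'\ne\emptyset$ and that $B$ is the first node of
$\cB'$ to be filled in~$\t$. Let $T$ be the cell of $\t$ and let $W$ be the
window of $\t$ with nodes $\cA'\cup\{B\}$. In the notation of
Lemma~\ref{L:interpolation}, $W_0\subseteq T$.

A tableau in $W_1$ fills $B$, then a node $A\in\cA'$, and then
$\cB'\setminus\{B\}$. Without changing its cell, we can assume that the
node filled immediately after $A$ lies between $A$ and~$B$. By
Proposition~\ref{P:Knuth}, it is then in the same cell as a tableau
in~$W_0$. So $W_1\subseteq T$, and hence $W\subseteq T$ by
Lemma~\ref{L:interpolation}. The refilled tableau is standard because $B$
is not adjacent to any node of~$\cA'$, so the result follows.
\end{proof}

\begin{Definition}
A subset $\cS$ of $\cB$ is \textbf{shielded} if no node of $\cS$ is
adjacent to a node of~$\cA$ and, for all $B\in\cS$ and $A\in\cA$, some node
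of $\cB\setminus\cS$ lies between $A$ and~$B$.
\end{Definition}

\begin{Theorem}\label{T:shielded}
Suppose that $e>2$, that $a_2\ge a_1+a_3$ and that $\cS\subseteq\cB$ is
shielded. Then some cell module has at least $2^{|\cS|}$ composition
factors.
\end{Theorem}

\begin{proof}
Fix a standard tableau of shape $\blam[2]$. For $P\subseteq\cS$, say that
a $\blam$-tableau has type $P$ if it extends this tableau by filling $P$,
then $\cA$, and then $\cB\setminus P$. By Lemma~\ref{L:move} and induction
on~$|P|$, the tableaux of all of these types lie in a single cell~$T$.

Fix $0\le k\le|\cS|$, and set $p=a_1-k$ and $m=n-a_2-p$. The windows on
$\{1,\dots,m\}$ partition $\Std(\blam)$. They are partially ordered by
comparing the shapes of $\t_{\downarrow r}$ for $r\ge m$, so we can list
them in such a way that the union of each initial segment is an upper set.
By Lemma~\ref{L:stable}, this gives a filtration of $C_T$ by
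$\R_m$-submodules, stable under all of the $1_\bi$, whose sections are the
modules $X_{W,T}$. Hence, $E_i^{a_2}E_j^pC_T$ is filtered by the modules
$X_{W,T}$ for those windows whose residue sequences end in $i^{a_2}j^p$.

The tableaux of type $P$ with $|P|=k$ meet $\binom{|\cS|}k a_2!\,p!$ of
these windows. So the length of $E_i^{a_2}E_j^pC_T$ is at least this
number. By Lemma~\ref{L:rigid}, $C_T$ has at least $\binom{|\cS|}k$
composition factors $D$ with $\eps_j(D)=a_1-k$. Summing over $k$ gives the
result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:examples}(a) and (b)]
In~(a), take $(j,i)=(1,0)$. Then
\[
  \cA=\{(1,1,1),(2,1,1)\},\qquad \cB=\{(2,1,2),(3,1,1)\}
\]
and $a_3=0$. The set $\{(3,1,1)\}$ is shielded.

In~(b) we can assume that $\kappa_1=0$, and we omit the component index.
Taking $(j,i)=(1,0)$ gives $\cA=\{(1,e+1),(2,2)\}$ and
$\cB=\{(2,3),(e,1)\}$. The removable nodes of $\blam[2]=(e,1^{e-2})$ have
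residues $-1$ and~$2$, so $a_3=0$. The set $\{(e,1)\}$ is shielded. In
both cases, Theorem~\ref{T:shielded} applies.
\end{proof}

\subsection{Quantum characteristic two}
In this section we assume that $e=2$, so that $d=2$ and
$\blam[k]=\emptyset$ for large~$k$. Fix a standard tableau $\t_0$ that
fills the sets $\blam[k-1]\setminus\blam[k]$ in decreasing order of~$k$,
and let $T$ be its cell.

The peeling sequence is the lexicographically largest sequence such that
$S^\blam$ has a weight ending in $\dots j^{a_3}i^{a_2}j^{a_1}$. So it is
the string of any composition factor that has $\bi^{\t_0}$ as a weight. In
particular, Proposition~\ref{P:string}(b) gives
\begin{equation}\label{E:cone}
   (k-1)a_{k+1}\le ka_k,\qquad\text{for all }k\ge1.
\end{equation}
The hypothesis of Theorem~\ref{T:shielded} is replaced by the condition
\begin{equation}\label{E:dominant}
   ka_{k+1}-(k+1)a_k\le a_2-2a_1,\qquad\text{for all }k\ge1.
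\end{equation}

\begin{Lemma}\label{L:reducible}
Assume \eqref{E:dominant}. If $T$ contains a tableau whose residue
sequence ends in $i^{a_2-r}j^{a_1-p}$, where $r<2p$, then $C_T$ is
reducible.
\end{Lemma}

\begin{proof}
If $C_T$ is irreducible then its string is $(a_k)$, so
$\eps_i(C_T)=a_2-2a_1$ by Proposition~\ref{P:string}(b). However,
$\eps_i(C_T)\ge a_2-r-2(a_1-p)>a_2-2a_1$ by Lemma~\ref{L:Serre}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:examples}(c)]
Take $\kappa_1=0$ and $(j,i)=(0,1)$. Then
\[
  \cA=\{(r,7-r)\mid1\le r\le6\}\qquad\text{and}\qquad
  \cB=\{(5,3),(6,2),(7,1)\}.
\]
The peeling sequence is $(3,6,5,4,3,2,1,0,\dots)$, which satisfies
\eqref{E:dominant}. Choose $\t_0$ so that $B=(7,1)$ is the first node of
$\cB$ to be filled, and let $W$ be the window of $\t_0$ with nodes
$\cA\cup\{B\}$. Then $W_0\subseteq T$. The only node of $\cA$ that is
adjacent to $B$ is $(6,1)$, so $W_6$ is empty and $W_5$ is not. The nodes
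$(5,3)$ and $(6,2)$ lie between $B$ and each of the other nodes of~$\cA$,
so $W_1\subseteq T$ by Proposition~\ref{P:Knuth}. Hence $W_5\subseteq T$ by
Lemma~\ref{L:interpolation}. Now apply Lemma~\ref{L:reducible} with
$r=p=1$.
\end{proof}

That argument uses the end of the first column. The next result uses a
configuration that can occur anywhere on the rim of~$\blam$.

\begin{Theorem}\label{T:staircase}
Suppose that $e=2$, that \eqref{E:dominant} holds, and that $\cB$ contains
seven nodes of the form $B_k=(l,r+k,c-k)$, for $1\le k\le7$. Then $C_T$ is
reducible.
\end{Theorem}

\begin{proof}
For $1\le k\le6$, let $A_k$ be the node immediately to the left of $B_k$,
which is also the node immediately above $B_{k+1}$. These six nodes belong
to~$\cA$, and every other node of $\cA$ comes before $B_1$ or after~$B_6$.
The nodes of $\cA$ that are adjacent to $B_3$ or $B_4$ are $A_2$, $A_3$
and~$A_4$. All tableaux in this proof agree with $\t_0$ on $\blam[2]$.

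Let $A\in\cA\setminus\{A_2,A_3,A_4\}$. We claim that $T$ contains the
tableaux that fill
\[
  \cA\setminus\{A\},\qquad\{B_3,B_4\},\qquad A,\qquad
  \cB\setminus\{B_3,B_4\},
\]
in this order. Start from a tableau in $T$ that fills $\cA\setminus\{A\}$,
then $A$, and then~$\cB$.

First suppose that $A\in\{A_1,A_5,A_6\}$. Consider the window $W$ with
nodes $\{A\}\cup\cB$ and apply Lemma~\ref{L:interpolation} with $i$ and $j$
interchanged, so that $W_k$ corresponds to the word $j^{a_1-k}ij^k$. Two
nodes of $\cB$ are adjacent to $A$, so $W_0$ and $W_1$ are empty. Since
$W_{a_1}\subseteq T$, it follows that $W\subseteq T$, which gives the
claim.

Otherwise, either $B_1$ and $B_2$, or $B_5$ and $B_6$, lie between $A$ and
both of $B_3$ and~$B_4$. Reorder $\cB$ so that $A$ is followed by $B_3$ and
then by these two nodes. Proposition~\ref{P:Knuth} interchanges $A$
and~$B_3$ without leaving~$T$. Repeating this with $B_4$ proves the claim.

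Now choose $\t_0$ so that $B_3$ and $B_4$ are the first nodes of $\cB$ to
be filled, and let $W$ be its window with nodes $\cA\cup\{B_3,B_4\}$. Here
$W_k$ corresponds to the word $i^{a_2-k}j^2i^k$. We have $W_0\subseteq T$,
and $W_1\subseteq T$ by the claim. The set $W_k$ is empty for the three
values $k>a_2-3$. As $a_2\ge6$, these are five distinct values of~$k$. So,
by Lemma~\ref{L:interpolation}, $T$ contains the non-empty set
$W_{a_2-3}$. The residue sequences of these tableaux end in
$i^{a_2-3}j^{a_1-2}$, so $C_T$ is reducible by Lemma~\ref{L:reducible}.
\end{proof}

\section{Typical multipartitions}\label{S:Typical}

This chapter shows that the criteria of Section~\ref{S:Reducible} hold for
almost all~$\blam$. These criteria involve neither the field nor the basis,
so the same is true of the exceptional sets and of the constants in
Theorems~\ref{MT:typical} and~\ref{MT:length}.

\subsection{Patterns on the abacus}
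This section counts local configurations on the rim of a random
$\ell$-partition.

For $1\le l\le\ell$ and $c\in\Z$, set $x^l_c=1$ if
$c=\kappa_l+\lambda^{(l)}_r-r$ for some $r\ge1$, and set $x^l_c=0$
otherwise. Component $l$ has a removable node of content $c$ exactly when
$x^l_{c-1}x^l_c=01$, and deleting this node interchanges these two bits. It
has an addable node of content $c$ exactly when $x^l_{c-1}x^l_c=10$.

A \textbf{pattern} $P$ prescribes the values of finitely many of the bits
$x^l_c$. It \textbf{occurs at} $k$ in $\blam$ if the bits $x^l_{c+k}$ have
these values. For $h\ge1$, let $N_{P,h}(\blam)$ be the number of
$k\in h\Z$ at which $P$ occurs. Set $\tau=\pi\sqrt{\ell/(6n)}$. The next
lemma uses Fristedt's method \cite{Fristedt} of conditioning a product
measure.

\begin{Lemma}\label{L:patterns}
Let $P$ be a pattern with $r\ge1$ ones and $s\ge1$ zeros, and fix $h\ge1$
and $\eta>0$. Then, for almost all~$\blam$,
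\[
   \Bigl|h\tau N_{P,h}(\blam)-\frac{(r-1)!\,(s-1)!}{(r+s-1)!}\Bigr|<\eta.
\]
\end{Lemma}

\begin{proof}
Let $g(t)=1/(1+\exp t)$. Choose the bits independently, with $x^l_c=1$
having probability $g\bigl(\tau(c-\kappa_l+\frac12)\bigr)$. Using Frobenius
coordinates, the probability of obtaining the bits of a given
$\ell$-partition $\blam$ is $\exp(-\tau|\blam|)/Z$, where
\[
  \log Z=2\ell\sum_{k\ge0}\log\bigl(1+\exp(-\tau(k+\tfrac12))\bigr)
   \le\frac{2\ell}\tau\int_0^\infty\log\bigl(1+\exp(-t)\bigr)\,dt
   =\frac{\ell\pi^2}{6\tau}.
\]
The inequality holds because the integrand is convex. So, conditioning on
the event $\Omega$ that we obtain an $\ell$-partition of $n$ gives the
uniform distribution. By the Hardy--Ramanujan formula, applied to
components of size about $n/\ell$, there are at least
$\exp\bigl(\pi\sqrt{2\ell n/3}-o(\sqrt n)\bigr)$ such $\ell$-partitions.
Since $n\tau+\ell\pi^2/(6\tau)=\pi\sqrt{2\ell n/3}$, the probability of
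$\Omega$ is $\exp(-o(\sqrt n))$. It is therefore enough to show that,
before conditioning, the inequality in the lemma fails with probability at
most $\exp(-\delta\sqrt n)$ for some $\delta>0$.

The probability that $P$ occurs at $k$ is $O(\exp(-\tau|k|))$. By dominated
convergence, the expected value of $h\tau N_{P,h}$ tends to
\[
  \int_{-\infty}^\infty g(t)^r(1-g(t))^s\,dt
   =\int_0^1u^{r-1}(1-u)^{s-1}\,du=\frac{(r-1)!\,(s-1)!}{(r+s-1)!}.
\]
Splitting the values of $k$ into boundedly many congruence classes writes
$N_{P,h}$ as a sum of boundedly many terms, each of which is a sum of
independent indicator variables and has mean $O(\sqrt n)$. Bernstein's
inequality now gives the required bound.
\end{proof}

In particular, almost all $\blam$ have at least $\delta\sqrt n$ occurrences
of $P$ at multiples of~$h$, for some $\delta>0$.

\subsection{Cells with many composition factors}
This section proves Theorem~\ref{MT:length}, which implies
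Theorem~\ref{MT:typical} when $e>2$. We call $x^l_{k-1}x^l_kx^l_{k+1}$ the
\textbf{triple} at $k$ in component~$l$.

\begin{proof}[Proof of Theorem~\ref{MT:length} when $2<e<\infty$]
The triples at multiples of $e$ are disjoint. Deleting all removable
$0$-nodes sorts the first two bits of each of these triples into
decreasing order, and deleting all removable $1$-nodes sorts the last two.
Three alternating steps sort every triple, whichever step comes first. So
$\blam[3]$ is the same for $(j,i)=(1,0)$ and for $(j,i)=(0,1)$. The skew
diagram $\blam\setminus\blam[3]$ has $a_2$ nodes of residue $i$ and
$a_1+a_3$ nodes of residue~$j$. Hence, we can choose $(j,i)$ so that
$a_2\ge a_1+a_3$.

Let $P$ be the pattern in which the triples at $0,e,\dots,5e$ in the first
component are
\[
   101,\quad101,\quad101,\quad010,\quad010,\quad010.
\]
By Lemma~\ref{L:patterns}, almost all $\blam$ have at least
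$\delta\sqrt n$ occurrences of $P$ at multiples of~$6e$. In each
occurrence, consider the first three triples if $j=1$, and the last three
if $j=0$. These triples give three nodes $B^+<B<B^-$ of~$\cB$, and no nodes
of~$\cA$. Let $\cS$ be the set of the middle nodes~$B$. We claim that $\cS$
is shielded.

Let $A\in\cA$. If $A$ is not in the first component then $B<B^-<A$.
Otherwise, the content of $A$ is either at least two more than that of
$B^+$, or at least two less than that of~$B^-$. Since $A$ is removable and
$B^\pm$ are addable for $\blam[1]$, this implies that $A<B^+<B$ or
$B<B^-<A$, respectively. In every case, $A$ is not adjacent to~$B$. This
proves the claim, so the result follows from Theorem~\ref{T:shielded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:length} when $e=\infty$ and
$\ell\ge3$]
Let $P$ be the pattern in which the triples at $0$ are $010$, $001$ and
$101$ in the first three components, and $111$ in all of the others. Let
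$K$ be the set of $k\in4\Z$ at which $P$ occurs. By
Lemma~\ref{L:patterns}, $|K|\ge\delta\sqrt n$ for almost all~$\blam$.

Let $k\in K$. For $(j,i)=(k+1,k)$ the peeling sequence begins $(2,2,0)$.
Write $\cA_k$ and $\cB_k=\{B_k',B_k\}$ for the corresponding sets of nodes,
with $B_k'$ in the second component and $B_k$ in the third. The set $\cA_k$
consists of a node in the first component and the node immediately to the
left of~$B_k'$. So $B_k'$ lies between $B_k$ and both nodes of~$\cA_k$.

Fix a standard filling of the complement of all of these nodes, and then
fill the sets $\cA_k\cup\cB_k$ one after another. For each $k$, use one of
the two orders
\[
   \cA_k,\ B_k',\ B_k\qquad\text{or}\qquad B_k,\ \cA_k,\ B_k'.
\]
This gives $2^{|K|}$ standard tableaux, which lie in a single cell $T$ by
Lemma~\ref{L:move}. For each such tableau $\t$, choose a composition factor
$D_\t$ of $C_T$ that has $\bi^\t$ as a weight.

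The set of weights of a module is closed under interchanging neighbouring
residues that are distinct and not linked, because $\psi_r^21_\bi=1_\bi$ in
this case. So, for each $k\in K$, the module $D_\t$ has a weight that ends
in the four residues coming from $\cA_k\cup\cB_k$, in the order given
by~$\t$. By Lemma~\ref{L:rigid}, $\eps_{k+1}(D_\t)=2$ for the first order
and $\eps_{k+1}(D_\t)=1$ for the second. Hence, the $2^{|K|}$ modules
$D_\t$ are pairwise non-isomorphic.
\end{proof}

\subsection{The peeling sequence in quantum characteristic two}
It remains to prove Theorem~\ref{MT:typical} when $e=2$. We take
$(j,i)=(0,1)$. The main task is to verify \eqref{E:dominant}.

For $k\ge1$, let $z_k$ be the number of addable nodes of $\blam[k-1]$ that
have the residue deleted at step~$k$. A \textbf{primitive Dyck word} is a
non-empty word with equally many ones and zeros in which every non-empty
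proper prefix has more ones than zeros. There are
$\frac{(2k-2)!}{k!\,(k-1)!}$ such words of length~$2k$.

\begin{Lemma}\label{L:Dyck}
Suppose that $k\ge1$.
\begin{enumerate}
 \item We have $a_{k+1}-a_k=z_k+z_{k+1}-\ell$.
 \item The integer $z_k$ is the number of pairs $(l,c)$, with $c$ odd,
 such that $x^l_c\dots x^l_{c+2k-1}$ is a primitive Dyck word.
\end{enumerate}
\end{Lemma}

\begin{proof}
The $\ell$-partition $\blam[k]$ has $a_k+z_k+z_{k+1}$ addable nodes and
$a_{k+1}$ removable nodes. These numbers differ by~$\ell$, which gives~(a).

Part~(b) is clear if $k=1$. In general, it is enough to consider one
component. Choose a function $H$ on $\Z$ such that
$H(c+1)-H(c)=1-2x_c$. Its local maxima and minima are the contents of the
removable and addable nodes, respectively. Deleting all removable nodes of
one residue replaces $H(c)$ with $\max\{H(c-1),H(c+1)\}-1$, for all $c$ of
that parity. By induction, the function $H_k$ obtained after $k$ steps
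satisfies
\[
  H_k(c)=\max\{H(c-k),H(c-k+2),\dots,H(c+k)\}-k,
  \qquad\text{if $c-k$ is odd}.
\]
Suppose that $k\ge2$ and that $c-k$ is odd, and set
\[
   M=\max\{H(c-k+2),H(c-k+4),\dots,H(c+k-2)\}.
\]
Then $H_{k-1}(c)=H_{k-2}(c)=M-k+2$ and
$H_{k-1}(c\pm1)=\max\{M,H(c\pm k)\}-k+1$. So $c$ is a local minimum of
$H_{k-1}$ if and only if $H(c-k)=H(c+k)=M+2$. Equivalently,
$H(c-k)=H(c+k)>H(c')$ whenever $c-k<c'<c+k$. This says that
$x_{c-k}\dots x_{c+k-1}$ is a primitive Dyck word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:typical} when $e=2$]
Set $\gamma=\ell/(2\tau)=\sqrt{6\ell n}/(2\pi)$. We apply
Lemma~\ref{L:patterns}, with $h=2$, to finitely many patterns. The word
$(01)^7$, starting at an odd position, shows that almost all $\blam$ have
seven nodes as in Theorem~\ref{T:staircase}. By Lemma~\ref{L:Dyck}(b), the
word $01$ and the primitive Dyck words of length at most $60$ show that,
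for almost all~$\blam$,
\[
  \frac{a_1}\gamma\approx1\qquad\text{and}\qquad
  \frac{z_k}\gamma\approx
   \frac{(2k-2)!}{k!\,(k-1)!}\cdot\frac{(k-1)!^2}{(2k-1)!}
   =\frac1{k(2k-1)},\quad\text{for }1\le k\le30.
\]
Here the errors are less than any constant fixed in advance. By
Lemma~\ref{L:Dyck}(a), $a_2/\gamma\approx\frac{13}6$. So, for almost
all~$\blam$,
\[
   a_2-2a_1>\gamma/7,
\]
and
\[
   a_k>2\gamma\quad\text{and}\quad k(z_k+z_{k+1})<\gamma,
   \qquad\text{for }2\le k<30.
\]

We can now check \eqref{E:dominant}, which is an equality when $k=1$. If
$2\le k<30$ then
\[
   ka_{k+1}-(k+1)a_k\le k(z_k+z_{k+1})-a_k<0<a_2-2a_1.
\]
Suppose that $k\ge30$. A partition with $r$ removable nodes has size at
least $r^2/2$, so $a_k\le\sqrt{2\ell n}<4\gamma$. Using \eqref{E:cone}
twice,
\[
  ka_{k+1}-(k+1)a_k\le a_{k+1}-a_k\le\frac{a_k}{k-1}
    <\frac{4\gamma}{29}<\frac\gamma7<a_2-2a_1.
\]
Hence, \eqref{E:dominant} holds for almost all~$\blam$, and
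Theorem~\ref{T:staircase} completes the proof.
\end{proof}

\begin{Remark}
It is essential that dominance is only a partial order. Given a total
order on $\Std(\blam)$ and a composition series of $S^\blam$, Gaussian
elimination produces a basis that is triangular for that order and whose
cell modules are the factors of the series. So our results do not exclude
some other canonical basis with irreducible cells. They show that, for
almost all~$\blam$, such a basis cannot be triangular with respect to
dominance.
\end{Remark}

\end{document}
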